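\documentclass[a4paper,12pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[a4paper]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\dG}{d}
\newcommand{\F}{\mathbb{F}}
\newcommand{\gen}[1]{\langle #1\rangle}
\numberwithin{equation}{section}

\begin{document}

\title{On the structure theorem for finite $d$-maximal groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A finite group is $d$-maximal if it needs exactly $d$ generators and each of its proper subgroups needs fewer. Lucchini, Sabatini and Stanojkovski determined the structure of the non-nilpotent $d$-maximal groups, starting from the equality case of the Guralnick--Lucchini bound on the number of generators of a finite group. We give a short direct proof of their theorem, which uses neither that bound nor presentation rank, crowns, or estimates for generation probabilities. The classification of the finite simple groups enters through one fact: an almost simple group is $2$-generated if its quotient by the socle is.
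\end{abstract}

\maketitle

\section{Introduction}

All groups in this paper are finite. We write $\dG(G)$ for the size of a smallest generating set of $G$, and we call $G$ \emph{$k$-generated} if $\dG(G)\leq k$.

\begin{definition}
For a positive integer $d$, a group $G$ is \emph{$d$-maximal} if $\dG(G)=d$ and all proper subgroups of $G$ are $(d-1)$-generated.
\end{definition}

The case $d=2$ goes back to Miller and Moreno \cite{MM03}, and Laffey \cite{Laf73} studied the $d$-maximal groups of prime power order. The non-nilpotent ones are described by the following result of Lucchini, Sabatini and Stanojkovski \cite[Thm.~1.3]{LSS}.

\begin{theorem}\label{main}
If $G$ is $d$-maximal and not nilpotent, then there are primes $p\neq q$ such that $P=G'$ is a Sylow $p$-subgroup of $G$, the quotient $G/P$ is a cyclic $q$-group, and $|Q:C_Q(P)|=q$ for every Sylow $q$-subgroup $Q$ of $G$.
\end{theorem}

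The proof in \cite{LSS} rests on a theorem about arbitrary finite groups. If the Sylow subgroups of $G$ are $D$-generated, then $\dG(G)\leq D+1$. This was proved by Kov\'acs \cite{Kov68} for solvable groups, and by Guralnick \cite{Gur89} and Lucchini \cite{Luc89} in general. In his work on the presentation rank, Lucchini \cite[Cor.~4]{Luc97} then showed that, when equality holds, $G$ has a quotient which is an elementary abelian group of rank $D$ extended by a non-trivial power automorphism. It is this refinement that is applied in \cite{LSS}, where it is pointed out that its proof requires a number of properties of the simple groups. Sater \cite{Sat26} has recently extended the inequality to subgroups of coprime index, combining presentation rank, crown-based powers and a bound on generation probabilities.

Our purpose is to prove Theorem~\ref{main} without these tools. The saving comes from the fact that, in a non-nilpotent $d$-maximal group, \emph{all} subgroups of prime power order are $(d-1)$-generated, and not just the Sylow subgroups. Hence, for $S$ non-abelian simple, $S^t$ can be a section only if $2t<d$. In Section~\ref{sec:nonab} we use this to rule out non-abelian minimal normal subgroups of $G/\Phi(G)$, by working inside the normalizer of a single simple factor. In Section~\ref{sec:structure} a count of cocycles shows that every maximal subgroup of $G$ is a point stabilizer for an affine action on $\F_p$, and the theorem is read off from this.

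The proof still depends on the classification of the finite simple groups, but only through the two-generator case of a theorem of Dalla Volta and Lucchini on almost simple groups (Theorem~\ref{th:DL}). Everything else that we quote is textbook material.

Several of the ideas have earlier sources. Lucchini and Menegazzo \cite{LM97} used the almost simple case to lift generators over a non-abelian minimal normal subgroup; see also \cite[Sec.~6]{LT}. The count in Lemma~\ref{lem:simple} is a rudimentary form of those of Hall \cite{Hal36} and of Dalla Volta and Lucchini \cite{DL98}. Counting complements of an abelian minimal normal subgroup is the method of Gasch\"utz \cite{Gas59}, on which \cite{Kov68} is also based.

\medskip
\noindent\textbf{Notation.}
We write
\begin{itemize}
\item $G'$ and $\Phi(G)$ for the derived and the Frattini subgroup of $G$,
\item $C_G(X)$ and $N_G(X)$ for the centralizer and the normalizer of $X$ in $G$,
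\item $S^t$ for the direct product of $t$ copies of $S$.
\end{itemize}
A \emph{section} of $G$ is a quotient of a subgroup of $G$.

\section{Non-abelian minimal normal subgroups}\label{sec:nonab}

In this section we show that generators can be lifted over a non-abelian minimal normal subgroup, provided that the subgroups of prime power order have few generators.

\subsection{Simple normal subgroups}

We quote two results. The first is from \cite{DL95} and depends on the classification. The second is Gasch\"utz's lemma \cite{Gas55}, which is elementary.

\begin{theorem}\label{th:DL}
Let $S$ be a non-abelian simple group and let $S\leq A\leq\Aut(S)$. If $A/S$ is $2$-generated, then so is $A$.
\end{theorem}

\begin{lemma}\label{lem:Gas}
Let $N$ be a normal subgroup of a $k$-generated group $A$. If $A=\gen{a_1,\dots,a_k}N$, then $A=\gen{a_1n_1,\dots,a_kn_k}$ for some $n_1,\dots,n_k\in N$.
\end{lemma}

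\begin{lemma}\label{lem:simple}
Let $S$ be a non-abelian simple normal subgroup of $E=\gen{g_1,\dots,g_m}S$, where $m\geq2$. If $S^m$ is not a section of $E$, then $E=\gen{g_1s_1,\dots,g_ms_m}$ for some $s_1,\dots,s_m\in S$.
\end{lemma}

\begin{proof}
Set $C=C_E(S)$, so that $SC=S\times C$. We apply Theorem~\ref{th:DL} and Lemma~\ref{lem:Gas} to the almost simple group $\gen{g_1,g_2}SC/C$. After multiplying $g_1$ and $g_2$ by suitable elements of $S$, we may thus assume that $B=\gen{g_1,g_2}$ satisfies $S\leq BC$.

Suppose that the conclusion fails. For each of the $|S|^{m-2}$ tuples $z=(z_3,\dots,z_m)$ of elements of $S$, define
\[
H_z=\gen{g_1,g_2,g_3z_3,\dots,g_mz_m},\qquad D_z=H_z\cap SC,\qquad K_z=H_z\cap C.
\]
Then $H_zS=E$ and $H_z\neq E$, so $S\not\leq H_z$. The subgroup $H_z\cap S$ is normalized by $B$ and by $C$, hence by $S$, and therefore $H_z\cap S=1$. Moreover $K_z$ is normal in $H_zS=E$. Since $SC$ is contained in both $H_zS$ and $BC$, Dedekind's law gives
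\begin{equation}\label{eq:D}
SC=D_zS=D_zC,\qquad D_z=(B\cap SC)K_z.
\end{equation}
As $S$ meets both $C$ and $D_z$ trivially, we obtain
\[
C/K_z\cong SC/SK_z\cong D_z/K_z\cong SC/C\cong S.
\]

We claim that $K_z$ determines $z$. By \eqref{eq:D}, it determines $D_z$. If $x\in S$ normalizes $D_z$, then $[x,D_z]\leq S\cap D_z=1$, so $x$ centralizes $D_zC=SC$, and $x=1$. Since $H_z$ normalizes $D_z$ and $E=H_zS$, it follows that $H_z=N_E(D_z)$. Finally, $g_iz_i$ is the only element of $H_z$ in the coset $g_iS$. This proves the claim.

Thus $C$ has at least $|S|^{m-2}\geq m-1$ distinct normal subgroups with quotient isomorphic to $S$. Because $S$ is non-abelian simple, the quotient of $C$ by the intersection of $m-1$ of them is $S^{m-1}$. So $S\times C$ maps onto $S^m$, against the hypothesis.
\end{proof}

\subsection{The general case}

The passage to a product of several simple groups needs only the pigeonhole principle.

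\begin{proposition}\label{prop:nonab}
Let $N$ be a non-abelian minimal normal subgroup of a group $G$. If $G/N$ and all subgroups of $G$ of prime power order are $k$-generated, then $G$ is $k$-generated.
\end{proposition}

\begin{proof}
Let $S$ be a simple direct factor of $N$. By Burnside's transfer theorem, $S$ has a non-cyclic Sylow subgroup $U$ (see \cite[10.1.9]{Rob}). If $S^t$ is a section of $G$, then $U^t$ is a quotient of a subgroup of $G$ of prime power order. Since $\dG(U^t)=t\dG(U)\geq 2t$, we have:
\begin{equation}\label{eq:section}
\text{if $S^t$ is a section of $G$, then $t\leq k/2$.}
\end{equation}
In particular $k\geq2$.

Choose $g_1,\dots,g_k$ generating $G$ modulo $N$ in such a way that as many of them as possible normalize $S$, and let these be $g_1,\dots,g_m$. If $S^{g_i}=S^{g_j}$ with $m<i<j\leq k$, then replacing $g_j$ by $g_jg_i^{-1}$ would increase $m$. Hence $S,S^{g_{m+1}},\dots,S^{g_k}$ are distinct simple factors of $N$, and \eqref{eq:section} yields $k-m+1\leq k/2$, that is,
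\[
m\geq k/2+1.
\]
So $m\geq2$ and, by \eqref{eq:section} again, $S^m$ is not a section of $G$. Applying Lemma~\ref{lem:simple} to $\gen{g_1,\dots,g_m}S$, we find $s_1,\dots,s_m\in S$ such that
\[
H=\gen{g_1s_1,\dots,g_ms_m,g_{m+1},\dots,g_k}
\]
contains $S$. As $HN=G$, the group $H$ permutes the simple factors of $N$ transitively. Therefore $N\leq H$ and $H=G$.
\end{proof}

\section{The structure of $d$-maximal groups}\label{sec:structure}

In this section we prove Theorem~\ref{main}. From now on, $G$ is a non-nilpotent $d$-maximal group and $k=d-1\geq1$.

\subsection{Cocycles}

Let $X$ be a group and $V$ a finite left $\F_pX$-module. We denote by $Z^1(X,V)$ the $\F_p$-space of \emph{cocycles}, that is, of maps $\delta:X\to V$ satisfying $\delta(gh)=\delta(g)+g\cdot\delta(h)$. The zeros of a cocycle form a subgroup, so a cocycle is determined by its values on a generating set. For a homomorphism $\chi:X\to\F_p^\times$, we write $\F_\chi$ for the module $\F_p$ on which each $g$ acts as multiplication by $\chi(g)$.

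The next lemma is the usual averaging argument.

\begin{lemma}\label{lem:average}
Let $R$ be a Sylow $p$-subgroup of $X$. The cocycles $X\to V$ that vanish on $R$ are the maps $g\mapsto v-g\cdot v$ with $v\in C_V(R)$. Consequently,
\[
|Z^1(X,V)|\leq |V|^{\dG(R)}\,|C_V(R):C_V(X)|.
\]
\end{lemma}

\begin{proof}
The given maps are cocycles vanishing on $R$, and there are $|C_V(R):C_V(X)|$ of them. Conversely, a cocycle $\delta$ vanishing on $R$ is constant on each coset $xR$, so we can form $v=|X:R|^{-1}\sum_{xR}\delta(x)$. Averaging the identity $\delta(gx)=\delta(g)+g\cdot\delta(x)$ over the cosets gives $v=\delta(g)+g\cdot v$, and in particular $v\in C_V(R)$. The inequality follows by restricting cocycles to $R$, because $|Z^1(R,V)|\leq|V|^{\dG(R)}$.
\end{proof}

\begin{proposition}\label{prop:char}
There exist a prime $p$ and a non-trivial homomorphism $\chi:G\to\F_p^\times$ such that $\dim Z^1(G,\F_\chi)\geq d$.
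\end{proposition}

\begin{proof}
The quotient $G/\Phi(G)$ is again $d$-maximal and non-nilpotent, and its cocycles lift to $G$. We may therefore assume that $\Phi(G)=1$. Let $N$ be a minimal normal subgroup of $G$ and let $M$ be a maximal subgroup not containing $N$. Then $G=NM$ and $M=\gen{g_1,\dots,g_k}$ for some $g_1,\dots,g_k$. The subgroups of prime power order are proper, hence $k$-generated, while $G$ is not $k$-generated. By Proposition~\ref{prop:nonab}, the group $N$ is abelian. We regard it as an $\F_pM$-module, for the appropriate prime $p$.

If $H$ is any proper subgroup with $NH=G$, then $N\cap H$ is normal in $G$ and hence trivial. This applies to $M$, and also to $H=\gen{v_1g_1,\dots,v_kg_k}$ for every choice of $v_1,\dots,v_k\in N$. Such an $H$ is therefore of the form $\{\delta(g)g\mid g\in M\}$, where $\delta:M\to N$ is a cocycle with $\delta(g_i)=v_i$ for all $i$. Thus $|Z^1(M,N)|=|N|^k$. If $R$ is a Sylow $p$-subgroup of $M$, Lemma~\ref{lem:average} gives
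\begin{equation}\label{eq:count}
|N|^k\leq|N|^{\dG(R)}\,|C_N(R):C_N(M)|.
\end{equation}
In the $p$-group $NR$, the subgroup $N$ has the proper supplement $R$, so $N\not\leq\Phi(NR)$. It follows that $\dG(R)=\dG(NR/N)<\dG(NR)\leq k$. Now \eqref{eq:count} forces
\[
\dG(R)=k-1,\qquad C_N(R)=N,\qquad C_N(M)=0.
\]
Then $NR=N\times R$ and $\dim N+(k-1)=\dG(NR)\leq k$. Hence $\dim N=1$, and $N\cong\F_\chi$ for some non-trivial $\chi:G\to\F_p^\times$.

The cocycles of $M\cong G/N$ lift to a $k$-dimensional space of cocycles $G\to N$, all vanishing on $N$. The map $vg\mapsto v$, for $v\in N$ and $g\in M$, is a cocycle outside this space. So $\dim Z^1(G,N)\geq k+1=d$.
\end{proof}

\subsection{Maximal subgroups}

We fix $p$ and $\chi$ as in Proposition~\ref{prop:char} and set $C=\ker\chi$.

\begin{lemma}\label{lem:max}
Let $H\neq C$ be a maximal subgroup of $G$. Then $H$ has index $p$, is not normal, and contains every $p'$-element of $C$.
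\end{lemma}

\begin{proof}
Since $\dG(H)<d\leq\dim Z^1(G,\F_\chi)$, some non-zero cocycle $\delta:G\to\F_\chi$ vanishes on a generating set of $H$. Let $G$ act on $\F_p$ by
\[
g*x=\chi(g)x+\delta(g).
\]
The stabilizer of $0$ is a proper subgroup containing $H$, so it equals $H$. As $H$ is maximal and $H\neq C\neq G$, there is $h\in H\setminus C$, and $0$ is the only fixed point of $h$. If $C$ acted trivially, then $G$ would act through the abelian group $G/C$ and would preserve the fixed-point set $\{0\}$ of $h$, which is not the case. Since $C$ acts by translations, it is therefore transitive, and $|G:H|=p$. If $H$ were normal, it would fix every point, whereas $h$ does not. Finally, translations have order dividing $p$, so the $p'$-elements of $C$ act trivially and lie in $H$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Let $P$ be a Sylow $p$-subgroup of $G$. It is proper and, by Lemma~\ref{lem:max}, the only maximal subgroup that can contain it is $C$. So $C$ is maximal and contains $P$, and $|G:C|$ is a prime $q$ dividing $p-1$. The Frattini argument gives $G=CN_G(P)$. Hence $N_G(P)$ lies in no maximal subgroup, and $P$ is normal.

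The group $G/P$ has a unique maximal subgroup, of index $q$, so it is a cyclic $q$-group and $G'\leq P$. A maximal subgroup containing $G'$ is normal, and so equals $C$ by Lemma~\ref{lem:max}. Thus $G/G'$ is also a $q$-group, and $P=G'$.

Let $Q$ be a Sylow $q$-subgroup of $G$. Then $Q_0=Q\cap C$ is a Sylow $q$-subgroup of $C$ and has index $q$ in $Q$. By Lemma~\ref{lem:max}, we have $Q_0\leq\Phi(G)\leq C$. Being a Sylow subgroup of the nilpotent normal subgroup $\Phi(G)$, the group $Q_0$ is normal in $G$, and so $[P,Q_0]\leq P\cap Q_0=1$. On the other hand, $Q$ does not centralize $P$, because $G=PQ$ is not nilpotent. We conclude that $C_Q(P)=Q_0$.
\end{proof}

The same argument yields the further properties of $G$ established in \cite[Sec.~2.1]{LSS}, which underlie the description of $d$-maximal groups by maximal $(p,q)$-pairs.

\begin{corollary}
The group $G$ is supersolvable, $q$ divides $p-1$, and $\dG(P)=d-1$. Moreover, each $g\in G$ acts on $P/\Phi(P)$ as multiplication by $\chi(g)$.
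\end{corollary}

\begin{proof}
We have seen that $q$ divides $p-1$ and that all maximal subgroups of $G$ have prime index. The latter implies supersolvability, by Huppert's theorem \cite[9.4.4]{Rob}. By Lemma~\ref{lem:average}, the kernel of the restriction map $Z^1(G,\F_\chi)\to\Hom(P,\F_p)$ has dimension $1$, so its image has dimension at least $d-1$. Since $\dim\Hom(P,\F_p)=\dG(P)\leq d-1$, the map is onto and $\dG(P)=d-1$. The last assertion follows because $\delta(gxg^{-1})=\chi(g)\delta(x)$ for every cocycle $\delta$ and every $x\in P$.
\end{proof}

\begin{remark}
Section~\ref{sec:nonab} is used only to show that a minimal normal subgroup of $G/\Phi(G)$ is abelian. For solvable $G$, Section~\ref{sec:structure} is therefore a complete proof by itself. We do not know whether solvability can be established without the classification.
\end{remark}

\end{document}
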